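\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\pagestyle{plain}
\title{The flexibility of typical random neural networks, demands and answers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrent networks can imitate a prescribed flow when their weights are designed for it. We prove that no design is needed. For every gain above one, with probability tending to one, the Gaussian random $\tanh$ network has exponentially many invariant manifolds on which chosen neurons follow any prescribed smooth flow, after rescaling and up to an arbitrarily small change of its vector field. In particular, a typical network contains Lorenz attractors inside such manifolds, with the prescribed linking matrix.
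\end{abstract}
\maketitle

\section{Defining the flexibility}
We need a random network and a precise sense in which it contains a given flow. We begin with the network.

\subsection{The random network}
The model of Sompolinsky, Crisanti and Sommers \cite{SCS} is
\begin{equation}\label{net}
\dot{\mathbf X}=F(\mathbf X)=-\mathbf X+\sigma J\phi(\mathbf X),\qquad \mathbf X\in\R^N.
\end{equation}
Here $\phi=\tanh$ acts coordinatewise, $\sigma$ is the gain, and the $J_{ij}$ are independent $\mathcal N(0,1/N)$ variables. In 2024, Majd \cite{Majd} proposed to model recognition by comparing the linking matrices of strange attractors of \eqref{net}, and left two challenges open. Is there a $J$ for which the last neuron generates the $x$-coordinate of the Lorenz system? Must two weight matrices with the same linking matrix be infinitesimally close?

\subsection{Realization of a flow}
Let $f$ be a smooth vector field on $\R^d$, and let $\BB_\rho$ be the closed ball of radius $\rho$. Fix $r\ge1$ and $\varepsilon>0$.

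\medskip\noindent\textbf{Realization.} \emph{A realization of $f$ at scale $a>0$ consists of a $C^r$ map $\Psi:\BB_\rho\to\R^N$ and a vector field $\tilde f$ such that
\[
\|\tilde f-f\|_{C^r(\BB_\rho)}\le\varepsilon,\qquad F\circ\Psi=a\,D\Psi\,\tilde f,
\]
and the last $d$ coordinates of $\Psi(x)$ equal $ax$.}\medskip

Thus $\Psi$ is an embedding. If $x(t)$ is an orbit of $\tilde f$ in $\BB_\rho$, then $\Psi(x(at))$ is an exact orbit of the network, and its last $d$ neurons display $ax(at)$. There is no time horizon.

Much is known when the weights may be chosen. In 1993, Funahashi and Nakamura \cite{FN} approximated arbitrary orbits over finite times. In 2000, Vakulenko \cite{V00}, developing a method of Pol\'a\v cik \cite{Pol}, showed that Hopfield networks with designed parameters generate any structurally stable dynamics. These results do not say whether a matrix drawn at random works.

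For random weights, much attention has gone to counting equilibria. Wainrib and Touboul \cite{WT} predicted that their mean number is exponential for $\sigma>1$. The rate was computed in \cite{Stu} and proved by Touboul \cite{Tou}. Typical numbers in a related model were computed by the replica method in \cite{YLM}. The result closest in spirit to ours is that of Enciso, Peralta-Salas and Romaniega \cite{EPR}: a Gaussian Beltrami field on $\R^3$ almost surely has horseshoes and periodic orbits of every knot type. There, translations of space provide repeated trials. In our proof the equilibria provide them.

\subsection{Flexibility of a typical network}
\begin{theorem}\label{main}
For every $\sigma>1$ there is $c>0$ with the following property. Given $d,f,\rho,r,\varepsilon$, there are $p>0$ and open sets $\mathcal J_N$ of $N\times N$ matrices such that $\PP(J\in\mathcal J_N)\to1$ and, for every $J\in\mathcal J_N$, the network \eqref{net} has at least $e^{cN}$ realizations of $f$ at scale $N^{-p}$ with pairwise disjoint images.
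\end{theorem}

No weight is trained or perturbed, and there is no bias or input. Only the initial condition is chosen. By symmetry, any $d$ neurons fixed in advance can replace the last $d$.

\section{Answers to the challenges}
Throughout, $\sigma>1$, and ``w.h.p.'' means with probability tending to one as $N\to\infty$.

\subsection{Imitating Lorenz, the first challenge}
\begin{corollary}\label{cor}
Each of the following holds w.h.p.
\begin{enumerate}
\item Given a compact hyperbolic set of a smooth flow in $\R^d$, the network has $e^{cN}$ disjoint invariant sets topologically equivalent to it.
\item The network has $e^{cN}$ disjoint three-dimensional manifolds, each carrying a Lorenz attractor on which $\mathbf X_N(t)=a\,x(at)$. Here $x$ is the first coordinate of an arbitrarily small perturbation of the classical Lorenz system.
\item Fix finitely many hyperbolic periodic orbits of the Lorenz system and a lag $\tau$. Suppose their delay curves $(x(t),x(t+\tau),x(t+2\tau))$ form a link with a regular planar diagram. Then the network has periodic orbits whose delay curves, formed from $\mathbf X_N$ with lag $\tau/a$, have the same diagram. They therefore have the same linking matrix, including its diagonal.
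\item Every tame knot and link occurs as the projection of periodic orbits of the network to its last three neurons.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $\rho,r$ large and $\varepsilon$ small. Part (1) follows from the structural stability of hyperbolic sets \cite{KH}. For (2), Tucker \cite{Tuc} proved that the Lorenz system with parameters $(10,28,8/3)$ has a robust strange attractor, so sufficiently close vector fields have one too. For (3), hyperbolic periodic orbits persist and move little in $C^1$, and a regular diagram is stable under such changes. For (4), Ghrist's universal template \cite{Ghr} gives a flow in $\R^3$ with one hyperbolic set containing all links. Along the segment from $f$ to $\tilde f$ its periodic orbits move by an isotopy.
\end{proof}

\subsection{Matrices with a common linking matrix, the second challenge}
Such matrices need not be close. Two independent draws $J,J'$ both satisfy Corollary \ref{cor}(3) w.h.p., while $\|J-J'\|_F^2/N\to2$ and $\tr(J^TJ')/N\to0$ in probability. Hence the presence of a given linking matrix cannot identify the weights.

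\emph{Note.} We do not claim that the manifolds attract nearby states of $\R^N$. The set in (2) is an attractor within its manifold. Its size and speed are polynomially small, and the proof gives no efficient way to locate it. It belongs to a nearby vector field, and need not be topologically equivalent to the classical attractor, which is not structurally stable.

\section{Demands of the proof}
Fix $k$, put $n=k+k(k+1)/2$ and $m=N-n$, and write
\[
\sigma J=\begin{pmatrix}W&B\\ U&H\end{pmatrix},\qquad S=(U,H),
\]
with $W$ of size $m\times m$. With the last $n$ neurons held at zero, the others have exponentially many almost exact equilibria. At each of them, $n(n+1)$ linear conditions on $S$ create a slow manifold carrying a prescribed quadratic field on $\R^k$. We show that many of these sets of conditions are met by chance.

Constants $c,C>0$ change from line to line. They never depend on $N$ or on the parameters $K$ and $p$ below, except where stated. Norms are Euclidean or operator norms, and $\circ$ between vectors is the coordinatewise product. For a square matrix $T$ put
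\[
\langle T\rangle=\max\Bigl\{\|T\|,\ \sup_{\omega\in\R}\|(i\omega-T)^{-1}\|\Bigr\}.
\]

\subsection{Many resting states, the first demand}
Since $\sigma>1$, the intermediate value theorem gives $s>0$ such that $G\sim\mathcal N(0,s)$ satisfies $\sigma^2\EE\phi(G)^2=s$. Expand $\sigma\phi(G)/\sqrt s$ in orthonormal Hermite polynomials of $G/\sqrt s$. The coefficients $b_j$ vanish for even $j$, and $\sum b_j^2=1$. As $\phi$ is not linear,
\begin{equation}\label{herm}
b:=b_1=\sigma\EE\phi'(G)<1,\qquad \sigma^2\EE\phi'(G)^2=\sum jb_j^2>1.
\end{equation}

For $X\in\R^m$ write $\phi_X=\phi(X)$. Let $\mathcal T$ be the set of $X$ such that:
\begin{itemize}
\item $|X|^2/m$ and $\sigma^2|\phi_X|^2/m$ are within $m^{-1/2}$ of $s$;
\item $\max_i|X_i|\le\log m$;
\item the empirical distribution function of $X$ is uniformly within $m^{-1/3}$ of that of $G$.
\end{itemize}
Put $\epsilon=e^{-\sqrt N}$. Let $\PP_X$ be the law of $(W,B)$ conditioned on $W\phi_X+\epsilon\gamma=X$, where $\gamma$ is an independent standard Gaussian vector. Estimates under $\PP_X$ will be uniform in $X\in\mathcal T$.

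Given small $\beta,\delta_0,\eta>0$, define
\[
I_\pm=\{i:X_i\in[1,2],\ |Y_i\mp X_i|\le\eta\},\qquad I_0=\{i:|\phi'(X_i)-\phi'(Y_i)|\le\delta_0\}.
\]
Call $X,Y$ \emph{unrelated} if $|I_\pm|\ge c_0\eta m$ and $|I_0|\le\beta m$. We choose $c_0=c_0(s)$ and $\delta_0=\delta_0(s,\beta)$ so that, for independent $\mathcal N(0,s)$ coordinates, $\EE|I_\pm|\ge2c_0\eta m$ and $\EE|I_0|\le\beta m/2$. Lemma \ref{sep} fixes $\beta$ and $\eta$ in terms of $\sigma$. Unrelated points are at distance at least $c\sqrt N$.

\begin{proposition}\label{many}
There is $c=c(\sigma)>0$ such that for each $\delta>0$ there is $\delta'>0$ with the following property. Let $\mathcal G_X$ be events in $(W,B)$, jointly measurable in $X$, with $\PP_X(\mathcal G_X)\ge1-\delta'$ for all $X\in\mathcal T$. For large $N$, with probability at least $1-\delta$, there are $e^{cN}$ pairwise unrelated points $X\in\mathcal T$ for which $\mathcal G_X$ holds.
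\end{proposition}
The proof is in Appendix A.

\subsection{Large and distinct responses, the second demand}
For $X\in\mathcal T$ put
\begin{gather*}
W^X=W+\frac{(X-W\phi_X)\phi_X^T}{|\phi_X|^2},\qquad D=D_X=\operatorname{diag}\phi'(X_i),\\
A=W^XD-I,\qquad M=D^{-1}-W^X=-AD^{-1},\qquad R=-A^{-1}B,\\
\xi=D^{-1}\phi_X,\qquad \chi_X=\chi(X),\quad\text{where }\chi(x)=\phi(x)-x\phi'(x).
\end{gather*}
Then $W^X\phi_X=X$, $DR=M^{-1}B$ and $\|D^{-1}\|\le N^C$. The function $\chi$ is odd and increasing. It is not proportional to $\phi$, so $\dist(\chi_X,\R\phi_X)\ge c\sqrt N$. The conditioning affects only $W\phi_X$. Hence under $\PP_X$ the matrix $W^X$ has the same law as under $\PP$, and $B$ is independent of it.

\begin{lemma}\label{good}
Given $\delta'>0$, there is $K$ such that, for large $N$, the following hold with $\PP_X$-probability at least $1-\delta'$.
\begin{enumerate}
\item[(a)] $\|W-W^X\|\le C\epsilon$ and $\|W^X\|,\|B\|\le C$.
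\item[(b)] $\langle A\rangle\le N^C$.
\item[(c)] $\dist(DRy,\R\phi_X)\ge\sqrt N|y|/K$ for all $y\in\R^n$.
\item[(d)] The $m\times(n+1)$ matrix with columns $\xi-X$, $R_i$ and $\phi_X\circ R_i\circ R_j$, where $1\le i\le j\le k$, has least singular value at least $N^{-C}$.
\end{enumerate}
We then call $X$ \emph{good}.
\end{lemma}
\begin{proof}
(a) follows from Gaussian conditioning and the usual norm bounds.

(b) The rows of $W^XD$ are independent Gaussians with covariance at least $N^{-C}$ on $\xi^\perp$. We have $A\xi=X-\xi$ and $A^2\xi=-W^X\chi_X-(X-\xi)$. The vector $W^X\chi_X$ has independent Gaussian coordinates of variance at least $c$. So $\dist(A^2\xi,\R\xi)\ge1$ w.h.p. Apply Lemma \ref{gap} with $T_0=-I$ and $R=I$.

(c) Let $P$ project onto $\phi_X^\perp$, take $\nu\in[K/N,2K/N)$ from Lemma \ref{local}, and set $\Sigma=\min(I,\nu^2M^{-T}PM^{-1})$ by functional calculus. That lemma applies by \eqref{herm}. Replacing $W$ by $W^X$ and inserting $P$ are rank-one changes. By interlacing, $\tr\Sigma\ge cK-2$ with probability $1-O(K^{-1/2})$.

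Write $B=\sigma N^{-1/2}\Gamma$. Given $\Sigma$, the matrix $\Gamma^T\Sigma\Gamma$ has mean $(\tr\Sigma)I$, and its entries have variance at most $2\tr\Sigma$. So, with probability $1-O(K^{-1/2})$, for all $y$,
\[
|PM^{-1}By|^2\ge\frac{\sigma^2\tr\Sigma}{2N\nu^2}|y|^2\ge\frac{cN}{K}|y|^2.
\]

(d) Given $A$, the entries of $R$ are jointly Gaussian with covariance at least $N^{-C}I$. Take $n+1$ rows with $X_l\in[1,2]$. In these rows $\xi_l-X_l$ and $\phi(X_l)$ are bounded below. The resulting minor is a homogeneous polynomial of bounded degree in the entries of $R$. Each row involves its own variables, and different columns give different monomials. Hence no cancellation occurs, and the $L^2$ norm of the minor is at least $N^{-C}$.

The Carbery--Wright inequality \cite{CW} states that a polynomial $g$ of degree $j$ in Gaussian variables satisfies $\PP(|g|\le t\|g\|_2)\le Cjt^{1/j}$. Thus the minor is at least $N^{-C}$ in modulus w.h.p. Its entries are at most $N^C$, which proves (d).
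\end{proof}

For good $X$ define the $N\times(n+1)$ matrix
\[
V=\begin{pmatrix}\phi_X&DR\\0&I\end{pmatrix},
\]
and let $\mathcal V_X$ be its column space. Its singular values lie in $[N^{-C},N^C]$. By (c),
\begin{equation}\label{smally}
|y|\le K/\sqrt N\quad\text{for every unit vector }(v,y)\in\mathcal V_X\subset\R^m\times\R^n.
\end{equation}

\begin{lemma}\label{sep}
One can fix $\beta,\eta$, depending only on $\sigma$, so that w.h.p. the following holds. For all good unrelated $X,Y$, unit vectors of $\mathcal V_X$ and $\mathcal V_Y$ are at distance at least $\eta$.
\end{lemma}
\begin{proof}
For small $\beta$, the Gaussian norm bound and a union bound show that w.h.p. $\|W\|\le3\sigma$ and $\|W_{II}\|\le1/2$ for all index sets with $|I|\le\beta m$.

A unit vector $(v,y)\in\mathcal V_X$ has $v=\alpha\phi_X/\sqrt m+DRy$ for some $\alpha$. Since $(I-DW^X)\phi_X=\chi_X$ and $(I-DW^X)DR=DB$, (a) and \eqref{smally} give
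\[
|v-D_XWv-\alpha\chi_X/\sqrt m|=o(1).
\]
Suppose $(v,y)$ is within $\eta$ of a unit vector of $\mathcal V_Y$. Then $v$ also satisfies this relation for $Y$ and some $\alpha'$, with error $C\eta$. Both $\alpha$ and $\alpha'$ are bounded. With $h=Wv$, subtraction gives
\[
\bigl|(D_Y-D_X)h-(\alpha\chi_X-\alpha'\chi_Y)/\sqrt m\bigr|\le C\eta.
\]
On $I_\pm$ we have $D_Y-D_X=O(\eta)$, $\chi(Y_i)=\pm\chi(X_i)+O(\eta)$ and $\chi(X_i)\ge\chi(1)>0$. Restricting to these sets gives $|\alpha\mp\alpha'|\sqrt\eta\le C\eta$.

Therefore $|\alpha|,|\alpha'|\le C\sqrt\eta$, and so $|(D_Y-D_X)h|\le C\sqrt\eta$ and $|v-D_Xh|\le C\sqrt\eta$. The parts of $h$ and $v$ outside $I_0$ thus have norm at most $C\sqrt\eta/\delta_0$. It follows that
\[
1-o(1)=|v|\le|h|+C\sqrt\eta\le\|W_{I_0I_0}\|+C\sqrt\eta/\delta_0,
\]
which is false for small $\eta$.
\end{proof}

\subsection{Nondegenerate tuning, the third demand}
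Call $S$ \emph{tuned} at a good $X$ if
\begin{equation}\label{tuned}
SV=(0,I),\quad\text{that is,}\quad U\phi_X=0,\quad UDR+H=I.
\end{equation}
Put $E=I+UM^{-1}R$. Let $\Xi$ be the $n\times n$ matrix whose columns are the first $k$ columns of $E$ and the vectors $UM^{-1}(\phi_X\circ R_i\circ R_j)$, $i\le j\le k$.

\begin{lemma}\label{nondeg}
Fix $(W,B)$ and a good $X$. Let $S$ have independent centred Gaussian entries of common variance in $[\sigma^2/2N,\sigma^2/N]$, and condition on \eqref{tuned}. Then w.h.p., uniformly in these data,
\begin{equation}\label{nd}
\|S\|,\ \ \langle A-RUD\rangle,\ \ \|\Xi^{-1}\|\ \le N^C.
\end{equation}
\end{lemma}
\begin{proof}
The first bound is immediate. The rows of $S$ remain independent. Each is an isotropic Gaussian on an affine space, which is parametrized by its $U$-part in $\phi_X^\perp$ with Lipschitz constant at most $N^C$. So the rows of $U$ have covariance at least $N^{-C}$ on $\phi_X^\perp$, and those of $UD$ have covariance at least $N^{-C}$ on $\xi^\perp$.

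For $T=A-RUD$ we have $T\xi=A\xi$ and $T^2\xi=A^2\xi+RU\chi_X$. The entries of $U\chi_X$ are independent Gaussians of variance at least $N^{-C}$. By (c), $\dist(R_1,\R\xi)\ge1$. Hence $\dist(T^2\xi,\R\xi)\ge N^{-C}$ w.h.p. Lemma \ref{gap} with $T_0=A$, together with (b), gives the second bound.

Finally, $M\phi_X=\xi-X$. By (d), the vectors $\phi_X$, $M^{-1}R_i$ and $M^{-1}(\phi_X\circ R_i\circ R_j)$ form a matrix with least singular value at least $N^{-C}$. So $\Xi$ has independent Gaussian rows with covariance at least $N^{-C}I$. Each row is then w.h.p. at distance at least $N^{-C}$ from the span of the others. This gives the third bound.
\end{proof}

\subsection{Control of the slow flow, the fourth demand}
We can adjust only linear terms. The device that converts this into control of quadratic terms follows Pol\'a\v cik and Vakulenko; see \cite[Section 8]{V15}. Here it must work with polynomial bounds in $N$.

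\begin{proposition}\label{slow}
Let $q$ be a polynomial field of degree at most two on $\R^k$, and fix a ball, a smoothness order and an accuracy. Let $\theta=N^{-p}$, with $p$ and then $N$ large. Suppose $X$ is good and $S^0$ is tuned at $X$ and satisfies \eqref{nd}. Then there is a matrix $\Lambda$, with $\|\Lambda\|\le N^C\theta^4$, that has the following property. Take any weight matrix whose first $m$ rows are within $\theta^{11}$ of $(W^X,B)$ and whose last $n$ rows $S$ satisfy
\begin{equation}\label{box}
\|S-S^0\|\le 4\sigma\theta^3,\qquad\|(S-S^0)V-\Lambda\|\le\theta^{11}.
\end{equation}
Its network realizes $q$ at scale $a=\theta^5$, within distance $1$ of $(X,0)$, with output on neurons $m+1,\dots,m+k$.
\end{proposition}
\begin{proof}
Write $S^0=(U,H)$. The network with rows $(W^X,B)$ and $S^0$ has the equilibrium $(X,0)$. Its Jacobian there is $\mathcal A$, where
\[
\mathcal A=\begin{pmatrix}A&B\\UD&H-I\end{pmatrix},\qquad \hat R=\begin{pmatrix}R\\I\end{pmatrix},\qquad L=(UM^{-1},I).
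\]
Direct multiplication gives $\mathcal A\hat R=0$, $L\mathcal A=0$ and $L\hat R=E$. Also $E^{-1}=I+UD(A-RUD)^{-1}R$, so $\|E^{-1}\|\le N^C$. In the coordinates given by the first $m$ entries, $T=\mathcal A|_{\ker L}$ is $A(A-RUD)A^{-1}$. Hence $\langle T\rangle\le N^C$.

We have $\phi''/2=-\phi\phi'$, $\phi''(0)=0$ and $I+M^{-1}W^X=M^{-1}D^{-1}$. So the quadratic term of the vector field along $\hat Ru$, multiplied by $L$, is
\[
Q(u)=-UM^{-1}(\phi_X\circ Ru\circ Ru).
\]
Regard $\R^k$ as the span of the first $k$ coordinates of $\R^n$, and write $q(x)=q_0+q_1x+q_2(x)$ by degree. Since $\Xi$ is invertible, we may prescribe a linear map on the columns of $E^{-1}\Xi$. This gives a projection $\Pi$ onto $\R^k$ with
\[
\|\Pi\|\le N^C,\qquad \Pi E^{-1}Q(x)=q_2(x)\quad(x\in\R^k).
\]
Define
\[
\Lambda=E\,\bigl(a^2q_0,\ -\theta^4(I-\Pi)+aq_1\Pi\bigr).
\]

Now take the actual network and write its state as $(X,0)+a(\hat Ru+z)$, with $z\in\ker L$. Below, $O(\cdot)$ hides a factor $N^C$ and refers to any fixed number of derivatives on any fixed ball. The firing rates equal $V\binom1{au}$, plus terms linear in $az$, plus terms of order $a^2$. Taylor expansion and \eqref{box} give
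\begin{align*}
\dot u&=-\theta^4(I-\Pi)u+a\bigl[q_0+q_1\Pi u+E^{-1}Q(u)\bigr]+O(\theta^3)z+O(\theta^6),\\
\dot z&=Tz+O(\theta^3).
\end{align*}
For large $p$, Lemma \ref{graph} gives an invariant graph $z=O(\theta^3)$. On it, the last two terms in $\dot u$ are $O(\theta^6)$.

Write $u=x+w$, with $x=\Pi u$, and use the time $\theta^4t$. Then
\[
x'=\theta\bigl[q_0+q_1x+\Pi E^{-1}Q(x+w)\bigr]+O(\theta^2),\qquad w'=-w+O(\theta).
\]
Lemma \ref{graph} now gives an invariant graph $w=O(\theta)$. On it, $\dot x=a[q(x)+O(\theta)]$, and the $k$ output neurons equal $a[x+O(\theta)]$. Start with a slightly larger ball and a few more derivatives, and take these outputs divided by $a$ as coordinates. This gives the realization.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Reduction to quadratic fields.} Approximate $f$ in $C^r(\BB_\rho)$ by a polynomial $\sum_{|\alpha|\le l}f_\alpha x^\alpha$. For each $\alpha\ne0$ choose $i=i(\alpha)$ with $\alpha_i>0$, and let $\alpha^-$ be $\alpha$ with this entry lowered by one. With $z_0=1$, consider the quadratic field $q$ given by
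\[
\dot x=\sum f_\alpha\kappa^{-|\alpha|}z_\alpha,\qquad \dot z_\alpha=\nu^{-1}(\kappa x_iz_{\alpha^-}-z_\alpha).
\]
Put $z_\alpha=\kappa^{|\alpha|}x^\alpha+\sqrt\nu\,\zeta_\alpha$, with $\zeta_0=0$. In the time $t/\nu$ we get $x'=O(\nu)$ and $\zeta_\alpha'=-\zeta_\alpha+\kappa x_i\zeta_{\alpha^-}+O(\sqrt\nu)$.

Fix $\kappa$ small and then $\nu$ small. Lemma \ref{graph} applies to $q$, and to every field close enough to $q$ in $C^{r+1}$ on a large ball. It gives an invariant graph over $\BB_\rho$ whose reduced field is within $\varepsilon$ of $f$. So it suffices to realize $q$. Let $k$ be its dimension. Relabelling neurons puts the outputs in the required places.

\emph{Selection of resting states.} Fix $\delta>0$. By Proposition \ref{many} and Lemmas \ref{good} and \ref{sep}, with probability at least $1-\delta-o(1)$ there are $e^{cN}$ pairwise unrelated good points with $\eta$-separated spaces $\mathcal V_X$. Fix such a pair $(W,B)$. The rows $S$ are independent of it.

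Let $P_X$ project $n\times N$ matrices onto those with rows in $\mathcal V_X$. Separation is equivalent to $\|P_XP_Y\|\le1-\eta^2/2$, so it holds for these matrix spaces too. With $\tau=\theta^3$ and independent standard Gaussian matrices $\Gamma,\Gamma'$, write
\[
S=\varsigma\Gamma+\frac{\sigma\tau}{\sqrt N}\Gamma',\qquad\varsigma=\sigma\sqrt{(1-\tau^2)/N}.
\]

Let $\varsigma t_X$ be the tuned matrix with rows in $\mathcal V_X$. By \eqref{tuned} and \eqref{smally}, $\|t_X\|_F\le CK$. The matrix $S^0_X=\varsigma(t_X+(I-P_X)\Gamma)$ has the law in Lemma \ref{nondeg}. By Lemma \ref{cover}, w.h.p. at least $e^{cN/3}$ of our points satisfy both $\|P_X\Gamma-t_X\|_F\le\tau$ and \eqref{nd} for $S_X^0$.

Condition on $\Gamma$. For each of these points take $\Lambda_X$ from Proposition \ref{slow}. Define $t'_X$, with rows in $\mathcal V_X$, by
\[
\Bigl(\varsigma(P_X\Gamma-t_X)+\frac{\sigma\tau}{\sqrt N}t'_X\Bigr)V=\Lambda_X.
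\]
Then $\|t'_X\|_F\le1+N^C\theta\le2$. By Lemma \ref{cover} again, w.h.p. at least $e^{cN/7}$ points satisfy $\|P_X\Gamma'-t_X'\|_F\le\theta^9$. Also $\|\Gamma'\|\le2\sqrt N$ w.h.p. For these points \eqref{box} holds with strict inequalities, and $\|W-W^X\|\le C\epsilon<\theta^{11}$.

Proposition \ref{slow} now gives $e^{cN/7}$ realizations, for this $J$ and for all matrices near it. They are disjoint because the points $X$ are $c\sqrt N$ apart. Let $\mathcal J_N$ be the interior of the set of matrices with that many disjoint realizations. Neither $c$ nor $p$ depends on $\delta$, so $\PP(J\in\mathcal J_N)\to1$. \qed

\appendix
\section{The supply of resting states}
We prove Proposition \ref{many}. Auxiliary letters are local to each appendix.

Let $g_t$ be the density of $\mathcal N(0,tI_m)$, and put $s_X=\sigma^2|\phi_X|^2/N+\epsilon^2$. Let $\pi$ be $g_s$ conditioned on $\mathcal T$. By the central limit theorem, $\pi\le Cg_s$. Define
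\[
\ell_X=\frac{d\PP_X}{d\PP}=\frac{g_{\epsilon^2}(X-W\phi_X)}{g_{s_X}(X)},\qquad Z=\int\ell_X\,\pi(dX).
\]
Put $\rho=\sigma^2\phi_X\cdot\phi_Y/(N\sqrt{s_Xs_Y})$, $x=X/\sqrt{s_X}$ and $y=Y/\sqrt{s_Y}$. Then $\EE\ell_X\ell_Y$ is a ratio of Gaussian densities:
\[
\EE\ell_X\ell_Y=L_\rho(x,y)=(1-\rho^2)^{-m/2}\exp\frac{2\rho\,x\cdot y-\rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}.
\]
We integrate this against $\pi\otimes\pi$.

\emph{Pairs with $|\rho|>1-\kappa$.} Fix $X$, and put $\lambda=\rho\sqrt{s_Y/s_X}$ and $\tau^2=s_Y(1-\rho^2)$. Then $L_\rho=g_{\tau^2}(Y-\lambda X)/g_{s_Y}(Y)$, and $\pi(Y)\le e^{C\sqrt m}g_{s_Y}(Y)$. Since $\tau^2$ is a conditional variance,
\[
\tau^2\ge\epsilon^2+\frac{\sigma^2}{N}\dist(\phi_Y,\R\phi_X)^2.
\]
Also $\tau^2\le C\kappa$ and $\bigl||\lambda|-1\bigr|\le2\kappa$.

Partition the values of $(\lambda,\tau)$ into $e^{O(\sqrt N)}$ cells. Each cell has a label $(\lambda_0,\tau_0)$ with $|\lambda-\lambda_0|\le\epsilon/m$ and $1+1/m\le\tau_0/\tau\le(1+1/m)^2$. On a cell,
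\[
|Y-\lambda_0X|^2\le(1+1/m)|Y-\lambda X|^2+C\epsilon^2,
\]
so $g_{\tau^2}(Y-\lambda X)\le Cg_{\tau_0^2}(Y-\lambda_0X)$. The cell therefore contributes at most $e^{C\sqrt m}\PP(\Delta\le\sqrt N/\sigma)$, where
\[
\Delta=\tau_0^{-1}\dist\bigl(\phi(\lambda_0X+\tau_0\gamma),\R\phi_X\bigr)
\]
and $\gamma$ is standard Gaussian. The function $\Delta$ is $1$-Lipschitz in $\gamma$. The inequality $\operatorname{Var}h(\gamma_i)\ge(\EE h'(\gamma_i))^2$ gives
\[
\EE\Delta^2\ge\sum_i\bigl(\EE\phi'(\lambda_0X_i+\tau_0\gamma_i)\bigr)^2-1.
\]
By \eqref{herm}, this exceeds $(1+c)N/\sigma^2$ once $\kappa$ is fixed small enough. Gaussian concentration bounds the total contribution of these pairs by $e^{-cN}$.

\emph{Pairs with $|\rho|\le1-\kappa$.} Round $\rho$ towards zero to $\rho_j=j/\sqrt m$, and put $v=X\cdot Y/(s\sqrt m)$. On $\mathcal T^2$, the formula for $L$ gives
\[
L_\rho(x,y)\le e^{C(1+|j|+|v|)}L_{\rho_j}(X/\sqrt s,Y/\sqrt s).
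\]
The last factor is the density, relative to $g_s\otimes g_s$, of the law $\gamma_j$ under which the pairs $(X_i,Y_i)$ are independent Gaussians with variances $s$ and correlation $\rho_j$. Under $\gamma_j$, the variable $v-j$ has bounded exponential moments of each fixed order. By Cauchy--Schwarz, any part $\mathcal E\subset\mathcal T^2$ of the $j$th bin contributes at most
\begin{equation}\label{bin}
Ce^{C|j|}\gamma_j(\mathcal E)^{1/2}.
\end{equation}
In that bin, $\sigma^2\phi_X\cdot\phi_Y/(sm)=\rho_j+O(m^{-1/2})$. Its mean under $\gamma_j$ is $\sum_lb_l^2\rho_j^l$, which differs from $\rho_j$ by at least $(1-b^2)(1-\rho_j^2)|\rho_j|$. Hoeffding's inequality gives $\gamma_j(\mathcal E)\le Ce^{-cj^2}$. So the bounds \eqref{bin} are summable, uniformly in $N$.

For bounded $j$ and $u=\sqrt m\rho$, we have $\log L_\rho=uv-u^2/2+o(1)$ in probability, and $L_\rho\le Ce^{C|v|}$. The pair $(u,v)$ converges to a standard Gaussian pair with correlation $b^2$. By oddness it is asymptotically independent of the sums that define $\mathcal T$. Hence
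\begin{equation}\label{second}
\EE Z^2\longrightarrow\EE e^{uv-u^2/2}=\frac1{1-b^2}.
\end{equation}
For $|\rho_j|$ below a small constant, Hoeffding's inequality shows that $X,Y$ fail to be unrelated with $\gamma_j$-probability at most $e^{-cN}$. The other bins contribute at most $e^{-cN}$ in total. Thus
\begin{equation}\label{related}
\EE\iint_{\text{not unrelated}}\ell_X\ell_Y\,\pi(dX)\pi(dY)\le e^{-cN}.
\end{equation}

\emph{The mass $Z$ is not small.} We use small subgraph conditioning \cite{Jan}. By \cite[Theorem 1.1]{NP}, under $\PP$ any finitely many of the variables
\[
Y_j=\frac{\tr W^j-\EE\tr W^j}{\sigma^j\sqrt j}
\]
converge jointly to independent standard Gaussians.

Under $\PP_X$, up to an error $O(\epsilon)$, the matrix $W$ is distributed as $\tilde W+wo^T$. Here $\tilde W$ has law $\PP$, $o=\phi_X/|\phi_X|$ and $w=X/|\phi_X|-\tilde Wo$. For $i\ge1$, bilinear forms of $\tilde W^i$ in fixed unit vectors tend to zero in probability, by orthogonal invariance and the Gaussian Poincar\'e inequality. So $o^T\tilde W^iw\to0$ for $i\ge1$, while $o^Tw\to\sigma b$. Expanding the trace shows that under $\PP_X$ the limit of $Y_j$ is shifted by $\mu_j=b^j/\sqrt j$. Note that $\exp\sum_j\mu_j^2=1/(1-b^2)$.

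Let $Z_{l,K}=\min\{K,\exp\sum_{j\le l}(\mu_jY_j-\mu_j^2/2)\}$. The limit of $\EE ZZ_{l,K}=\int\EE_XZ_{l,K}\,d\pi$ is computed from the shifted Gaussians. With \eqref{second} this gives
\[
\lim_{K\to\infty}\lim_{N\to\infty}\EE(Z-Z_{l,K})^2=\frac1{1-b^2}-\exp\sum_{j\le l}\mu_j^2,
\]
which tends to zero as $l\to\infty$. The limiting lognormal variables have uniformly bounded parameters. So for each $\delta$ there is $t>0$ with $\PP(Z<2t)\le\delta/3$ for large $N$.

\emph{Conclusion.} The part of $Z$ on which $\mathcal G_X$ fails has mean at most $\delta'$. Take $\delta'=t\delta/3$. With probability at least $1-\delta$, the measure $\mathbf 1_{\mathcal G_X}\ell_X\pi(dX)$ has mass at least $t$, and the double integral in \eqref{related} is at most $e^{-cN/2}$. Draw $\lceil e^{cN/8}\rceil$ independent points from the normalized measure. By a union bound they are pairwise unrelated with positive probability. \qed

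\section{The small singular values}
\begin{lemma}\label{local}
Let $D$ be diagonal, with $0<D\le I$ and $\sigma^2\tr D^2\ge(1+c_1)N$ for some $c_1>0$. Let $s_j$ be the singular values of $M=D^{-1}-W$ under $\PP$. For $K\ge1$ and large $N$, there is a deterministic $\nu\in[K/N,2K/N)$ such that
\[
\PP\Bigl(\sum_j\frac{\nu^2}{s_j^2+\nu^2}\ge cK\Bigr)\ge1-CK^{-1/2}.
\]
\end{lemma}
\begin{proof}
We use a descent over scales, as in proofs of local laws \cite{ESY}. For $1/N\le\nu\le1$ put $\mu=N^{-1}\sum_j\nu/(s_j^2+\nu^2)$ and $t=t(\nu)=\nu+\sigma^2\mu$.

Let $M'$ be $M$ without row and column $i$. Let $w,w'$ be the deleted row and column of $W$, without $W_{ii}$. The Schur complement formula for $\left(\begin{smallmatrix}\nu&M\\-M^T&\nu\end{smallmatrix}\right)$ gives
\begin{equation}\label{schur}
\nu(MM^T+\nu^2)^{-1}_{ii}=\frac{\nu+\beta}{(\nu+\alpha)(\nu+\beta)+(D_{ii}^{-1}-\gamma)^2},
\end{equation}
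where
\begin{gather*}
\alpha=\nu w^T(M'^TM'+\nu^2)^{-1}w,\qquad\beta=\nu w'^T(M'M'^T+\nu^2)^{-1}w',\\
\gamma=W_{ii}+w^TM'^T(M'M'^T+\nu^2)^{-1}w'.
\end{gather*}
Let $\mu'$ be the analogue of $\mu$ for $M'$. Interlacing gives $|\mu-\mu'|\le C/(N\nu)$. Given $M'$, the variables $\alpha,\beta,\gamma$ have means $\sigma^2\mu',\sigma^2\mu',0$ and variances at most $C(1+\mu')/(N\nu)$. So $e_i=|\alpha-\sigma^2\mu|+|\beta-\sigma^2\mu|+|\gamma|$ satisfies $\EE e_i\mathbf 1_{t\le1}\le C(N\nu)^{-1/2}$.

The right side of \eqref{schur} is nonnegative. It is uniformly Lipschitz for $|\gamma|\le1/2$ and bounded $\alpha,\beta\ge0$. Summing over $i$ gives, when $t\le1$,
\[
\frac t{\sigma^2}\ge\mu\ge\frac1N\sum_i\frac{tD_{ii}^2}{1+t^2}-\frac CN\sum_ie_i\ge\frac{(1+c_1)t}{\sigma^2(1+t^2)}-\frac CN\sum_ie_i.
\]
Put $t_0^2=\min(1,c_1/2)$. Markov's inequality yields $\PP(t_0/2\le t\le t_0)\le C(N\nu)^{-1/2}$.

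Now $t(t_0)>t_0$ and $t(\nu/2)\ge t(\nu)/2$. Halve $\nu$ repeatedly, starting from $t_0$, until it lies in $[K/N,2K/N)$. Outside an event of probability $CK^{-1/2}$, the value $t$ stays above $t_0$ at every step. Then $N\nu\mu\ge cK$.
\end{proof}

\section{The spectral gap}
The next argument uses the two-dimensional small-ball mechanism for real matrices with complex shifts; compare \cite{BGKS}.
\begin{lemma}\label{gap}
There is an absolute constant $p_0$ with the following property. Let $K\ge m$ be large and let $\xi\in\R^m$ be a unit vector. Let $T_0,R$ be real matrices, where $R$ has at most $m$ columns, $\|R\|\le K$, and
\[
|\ell^*(i\omega-T_0)|+|\ell^*R|\ge|\ell|/K\qquad(\ell\in\mathbb C^m,\ \omega\in\R).
\]
Let $Z$ have independent Gaussian rows with arbitrary means and covariances at least $K^{-2}(I-\xi\xi^T)$. Put $T=T_0+RZ$. Then
\[
\PP\bigl(\|T\|,\|Z\|\le K,\ \dist(T^2\xi,\R\xi)\ge1/K,\ \langle T\rangle>K^{p_0}\bigr)\le1/K.
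\]
\end{lemma}
\begin{proof}
Put $\delta=K^{-p_0}$. On the stated event, the least singular value $t$ of $i\omega-T$ is small in one of two ways. Either $t\le2\delta^{1/4}$ at $\omega=0$, or $t\le2\delta$ at a point $\omega$ of a fixed $\delta$-net of $[\delta^{1/4},2K]$.

Fix $\omega$, and let $\ell$ be a corresponding left singular vector. The hypothesis gives $|\ell^*R_j|\ge K^{-C}$ for some column $j$. The projection of $i\omega-T$ orthogonally to $R_j$ does not depend on the row $Z_j$. Choose a unit vector $z$ in its kernel as a function of the other rows, with $z$ real if $\omega=0$. Then
\[
(i\omega-T)z=(\zeta-Z_jz)R_j,
\]
where $\zeta$ also depends only on the other rows. Multiplying by $\ell^*$ shows that $|\zeta-Z_jz|$ and $|(i\omega-T)z|$ are at most $K^Ct$.

Suppose $\omega>0$, and put $z_\vartheta=\operatorname{Re}(e^{i\vartheta}z)$. Then $Tz_\vartheta=\omega z_{\vartheta+\pi/2}+O(K^Ct)$. As $|z_\vartheta|^2+|z_{\vartheta+\pi/2}|^2=1$, this gives $|z_\vartheta|\ge\omega K^{-C}$. It also gives $T^2z_\vartheta=-\omega^2z_\vartheta+O(K^Ct)$. Together with $\dist(T^2\xi,\R\xi)\ge1/K$, the last relation implies
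\[
|z_\vartheta|\le K^C\dist(z_\vartheta,\R\xi)+K^Ct.
\]
So $\dist(z_\vartheta,\R\xi)\ge\omega K^{-C}$ for every $\vartheta$, if $p_0$ is large.

This is a property of $z$ alone. When it holds, $Z_jz$ has conditional density at most $K^C/\omega^2$ in $\mathbb C$. The probability for this $\omega$ and $j$ is thus at most $K^C\delta^2/\omega^2\le K^C\delta^{3/2}$.

For $\omega=0$, the same argument gives $\dist(z,\R\xi)\ge K^{-C}$, and the probability is at most $K^C\delta^{1/4}$. Summing over $j$ and the net gives $K^C\delta^{1/4}$, which is at most $1/K$ for large $p_0$.
\end{proof}

\section{The chance meeting of linear conditions}
\begin{lemma}\label{cover}
Fix $k,\eta,K$. Let $\mathcal U_1,\dots,\mathcal U_l$ be $k$-dimensional subspaces of a Euclidean space, with orthogonal projections $P_j$. Suppose unit vectors of different subspaces are at distance at least $\eta$. Let $t_j\in\mathcal U_j$ with $|t_j|\le K$, and let $\mathcal O_j\subset\mathcal U_j^\perp$ have Gaussian measure $1-o(1)$, uniformly in $j$. Let $g$ be standard Gaussian. If $\tau\le1$ and $l\tau^k\to\infty$, then with probability tending to one at least $(l\tau^k)^{1/2}$ indices satisfy
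\[
|P_jg-t_j|\le\tau,\qquad(I-P_j)g\in\mathcal O_j.
\]
\end{lemma}
\begin{proof}
Call $j$ a \emph{hit} if the first condition holds. By independence, the expected number of hits that violate the second is $o(l\tau^k)$. So it suffices to find $c(\delta)l\tau^k$ hits with probability at least $1-\delta$, for each $\delta>0$.

Call $j$ \emph{close} to a subspace $\mathcal F$ if some unit vector of $\mathcal U_j$ is within $\eta/4$ of $\mathcal F$. The projections of such vectors to $\mathcal F$ are $\eta/2$-separated. So the number of close indices is bounded in terms of $\eta$ and $\dim\mathcal F$.

Let $\bar P=l^{-1}\sum_jP_j$. Let $\mathcal F$ be spanned by its eigenvectors with eigenvalue above a small $\beta>0$, and let $P'$ project onto $\mathcal F^\perp$. Then $\dim\mathcal F\le k/\beta$, and
\begin{equation}\label{pin}
l^{-2}\sum_{i,j}\|P_iP'P_j\|_F^2=\tr(\bar PP'\bar PP')\le k\beta.
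\end{equation}
Condition on $(I-P')g$. Keep the indices $j$ that are not close to $\mathcal F$ and satisfy $|P_j(I-P')g|\le K'$. By Markov's inequality, for $K'=K'(\delta,k)$ at least half the indices are kept with probability at least $1-\delta/2$.

For a kept index, $P_jP'g$ has covariance between $\eta^2/16$ and $1$ on $\mathcal U_j$. Its conditional hit probability $p_j$ therefore lies in $[c\tau^k,C\tau^k]$. Here and below $c,C$ depend on $k,\eta,K,K'$ but not on $\beta$.

Suppose $i,j$ are kept and $j$ is not close to $\mathcal F+\mathcal U_i$. For $u\in\mathcal U_i$ and $u'\in\mathcal U_j$,
\[
|P'(u+u')|\ge\max\bigl\{\eta|u'|/4,\ \eta|u|/4-|u'|\bigr\}.
\]
So the joint covariance of $P_iP'g$ and $P_jP'g$ is bounded below. On bounded sets their joint density is then a Lipschitz function of the cross-covariance. Hence both are hits with probability at most $p_ip_j(1+C\|P_iP'P_j\|)$.

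For each $i$, the remaining $j$ are bounded in number by some $C_\beta$, and for them we use the bound $p_i$. By \eqref{pin}, the conditional variance of the number of kept hits, divided by the square of its mean, is at most $C\sqrt\beta+C'_\beta/(l\tau^k)$. Choose $\beta$ small and apply Chebyshev's inequality.
\end{proof}

\section{The invariant graph}
This is the classical centre manifold construction \cite{Carr}, with the constants made explicit.
\begin{lemma}\label{graph}
Let $\langle T\rangle\le K$ with $K\ge1$, and consider
\[
\dot x=g(x,z),\qquad\dot z=Tz+h(x,z),\qquad x\in\BB_{\rho+1}\subset\R^d,\ \ |z|\le1.
\]
Suppose $\|g\|_{C^{r+1}},\|h\|_{C^{r+1}}\le\vartheta$. There is $C_0=C_0(d,r,\rho)$, independent of the dimension of $z$, with the following property. If $C_0K^3\vartheta\le1$, the vector field is tangent to a graph $z=\psi(x)$ over $\BB_\rho$ with $\|\psi\|_{C^r}\le C_0K^3\vartheta$.
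\end{lemma}
\begin{proof}
The resolvent of $T$ is at most $2K$ on the strip $|\operatorname{Re}\lambda|\le1/(2K)$. Let $P_s,P_u$ be the stable and unstable spectral projections. Put $\mathcal K(t)=e^{tT}P_s$ for $t>0$ and $\mathcal K(t)=-e^{tT}P_u$ for $t<0$. Integrating the resolvent around the two parts of $\{|\lambda|\le2K\}$ outside the strip gives $\|\mathcal K(t)\|\le CK^2e^{-|t|/(2K)}$.

Cut off $g,h$ in $x$ outside $\BB_\rho$. For $\|\psi\|_{C^{r+1}(\R^d)}\le1$, let $x_t$ be the flow of $g(x,\psi(x))$, and set
\[
(\mathcal S\psi)(x)=\int_\R\mathcal K(-t)\,h(x_t,\psi(x_t))\,dt.
\]
By Gronwall's inequality, the derivatives of $x_t$ of orders $1$ to $r+1$ are at most $Ce^{C\vartheta|t|}$. The flows for $\psi$ and $\tilde\psi$ differ by at most $Ce^{C\vartheta|t|}\|\psi-\tilde\psi\|_\infty$. Hence $\|\mathcal S\psi\|_{C^{r+1}}\le CK^3\vartheta$, and $\mathcal S$ has Lipschitz constant at most $CK^3\vartheta$ in the supremum norm.

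For large $C_0$ the iterates of $0$ converge uniformly, and so in $C^r$ by interpolation, to a fixed point $\psi$. The fixed point equation says that $\psi(x_t)$ is the bounded solution of $\dot z=Tz+h(x_t,\psi(x_t))$. So the graph is invariant.
\end{proof}

\end{document}
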